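# The complex Calogero–Sutherland and rational Ruijsenaars models for any number of particles: bispectrality and the Plancherel theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ we construct single-valued joint eigenfunctions of all holomorphic and antiholomorphic Calogero–Sutherland Hamiltonians on $(\mathbb C^\times)^n$. In the spectral variables they solve the $n$-particle complex rational Ruijsenaars model. We prove a series expansion, reflection symmetry in the coupling, eigenvalue equations for two families of Baxter operators, and a Mellin–Barnes recursion. We also prove an inversion formula for complex coupling and a Plancherel theorem in two unitary regimes.

## 1. Previous results and what is new

Belousov, Sarkissian and Spiridonov [1] solved the complex rational Ruijsenaars model for two particles. They obtained Mellin–Barnes and Euler integrals for the wave function and showed that it solves the complex Calogero–Sutherland equations in the dual variables. They also derived a reflection symmetry and Baxter operators, and found two regimes in which the Hamiltonians are formally adjoint. They stated the expectation that the duality holds for any number of particles. Their sequel [2] proves the degeneration of univariate hyperbolic integrals to complex Euler integrals and indicates the many-particle functions as a further direction.

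In rank one, Molchanov and Neretin [3] proved bispectrality and a Plancherel theorem for a two-parameter family of complex hypergeometric operators. In higher rank, Neretin [4] proposed an integral for "Jack functions of the complex field". He expected it to diagonalize two families of Sekiguchi operators, and asked whether the Harish-Chandra transform has a complex twin.

Many-particle theories exist for the real Calogero–Sutherland model [5, 6, 7] and the hyperbolic Ruijsenaars model [8, 9]. For the complex models I know of no proof of these statements when $n\ge3$.

Theorems 1 and 3 below extend the duality, reflection and Baxter results of [1] to all $n$. Theorem 2 adds orthogonality and completeness, which [1] does not prove even for $n=2$. In the stated range of couplings this confirms the expectation of [1] and answers these two questions of [4].

## 2. Statements

### Notation

Let $\mathbb T=\mathbb C^\times$, with Haar measure $d^\times x=d\Re x\,d\Im x/(\pi|x|^2)$. An *exponent* is a pair $a=(a|a')\in\mathbb C^2$ with $a-a'\in\mathbb Z$. Put
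$$[x]^a=x^a\bar x^{a'},\qquad \operatorname{re}a=\tfrac12\Re(a+a'),\qquad \mathbf\Gamma(a)=\frac{\Gamma(a)}{\Gamma(1-a')}.$$
Thus $|[x]^a|=|x|^{2\operatorname{re}a}$. A number $z$ stands for the exponent $(z|z)$. In polynomial and rational expressions, $a$ means the first component. Put $\omega=(1|0)$ and $\omega'=(0|1)$.

The dual group of $\mathbb T$ and its dual measure are
$$\Lambda=\Big\{\big(\tfrac{k+is}2\big|\tfrac{-k+is}2\big):k\in\mathbb Z,\ s\in\mathbb R\Big\},\qquad \int_\Lambda d\lambda=\frac1{4\pi}\sum_k\int_{\mathbb R} ds .$$

Throughout, the coupling $g$ is an exponent with
$$0<\gamma:=\operatorname{re}g<1 .$$
We put $b=1-g$ and $\ell=g-g'$. The complex beta integral (see [3, 4]) gives
$$\beta(a):=\int_{\mathbb T}[v]^a[1-v]^{-g}d^\times v=\frac{\mathbf\Gamma(a)\mathbf\Gamma(b)}{\mathbf\Gamma(a+b)}=[-1]^a\frac{\mathbf\Gamma(a)\mathbf\Gamma(g-a)}{\mathbf\Gamma(g)}. \tag{1}$$
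The integral converges absolutely for $0<\operatorname{re}a<\gamma$. We continue $\beta$ meromorphically.

For an $n$-tuple $\lambda$ of exponents, write $\sigma_i=\operatorname{re}\lambda_i$, $\lambda_{ij}=\lambda_i-\lambda_j$ and $[x]^\lambda=\prod_i[x_i]^{\lambda_i}$. Put
$$c(\lambda)=\prod_{i<j}\beta(\lambda_{ij}),\qquad \mu(\lambda)=\frac1{c(\lambda)c(-\lambda)},\qquad q_u(\lambda)=\prod_j\beta(u+\lambda_j).$$
Call $\lambda$ *generic* if $\lambda_{ij}\notin\mathbb Z$ for $i\ne j$.

Let $\mathbb T^n_{\rm reg}$ be the set of points with distinct coordinates, and let $\Omega=\Omega_n=\{|x_1|>\dots>|x_n|\}$. We write $x\to\infty$ when all ratios $x_{i+1}/x_i$ tend to $0$. We use the bilinear pairing $\langle f,h\rangle=\int_\Omega fh\,d^\times x$, and $^{\mathsf T}$ denotes the transpose. The letters $X,Y$ denote the products of the coordinates of $x,y$.

### Hamiltonians

Let $\theta_i=x_i\partial/\partial x_i$, and let $e_r$ be the elementary symmetric polynomials. The commuting Calogero–Sutherland operators (see [7, §3]) are given by
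$$\sum_{r=0}^n z^{n-r}D_{e_r}=\sum_{\mathcal P}\ \prod_{\{i,j\}\in\mathcal P}\frac{g(g-1)x_ix_j}{(x_i-x_j)^2}\prod_{i\notin\bigcup\mathcal P}(z+\theta_i), \tag{2}$$
where $\mathcal P$ runs over sets of disjoint pairs in $\{1,\dots,n\}$. Extend $p\mapsto D_p$ to an algebra homomorphism on symmetric polynomials. The second power sum gives
$$H=\sum_i\theta_i^2-2g(g-1)\sum_{i<j}\frac{x_ix_j}{(x_i-x_j)^2}.$$
Let $D'_p$ be the same operators in the variables $\bar x$, with coupling $g'$.

The complex rational Ruijsenaars operators are
$$(M_rF)(\lambda)=\sum_{|I|=r}A_I(\lambda)F(\lambda+\omega_I),\qquad A_I(\lambda)=\prod_{i\in I,\ j\notin I}\frac{\lambda_{ij}+b}{\lambda_{ij}},$$
where $\omega_I$ adds $\omega$ to the components indexed by $I$. Define $M'_r$ in the same way, using $\lambda'_{ij}$, $b'$ and $\omega'$.

### Wave functions

Consider the Cauchy determinant
$$K(x;y)=\det\Big[\frac1{1-y_j/x_i}\Big]_{i,j=1}^n=\frac{\prod_{i<j}(x_i^{-1}-x_j^{-1})(y_i-y_j)}{\prod_{i,j}(1-y_j/x_i)}. \tag{3}$$
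For $n=1$ put $\Psi_\lambda(x)=[x]^\lambda$. With $\lambda^-=(\lambda_1,\dots,\lambda_{n-1})$, define recursively
$$\Psi_\lambda(x)=\Psi^g_\lambda(x)=\int_{\Omega_{n-1}}[K(x;y,0)]^g\,[X/Y]^{\lambda_n}\,\Psi_{\lambda^-}(y)\,d^\times y. \tag{4}$$
This is a complex version of the recursion in [5], of the kind proposed in [4]. It satisfies $\Psi_\lambda(wx)=\operatorname{sgn}(w)^\ell\,\Psi_\lambda(x)$ for $w\in S_n$. For an exponent $u$, define the Baxter operator
$$(Q_uf)(x)=\int_{\Omega_n}[K(x;y)]^g\,[Y/X]^u f(y)\,d^\times y .$$

**Theorem 1.** Suppose $|\sigma_i-\sigma_j|<\gamma$ for all $i,j$.

**(a)** The multiple integral (4) converges absolutely. It is continuous on $\mathbb T^n$, real analytic on $\mathbb T^n_{\rm reg}$, and holomorphic in $(g,\lambda)$.

**(b)** For every symmetric polynomial $p$, we have $D_p\Psi_\lambda=p(\lambda)\Psi_\lambda$ and $D'_p\Psi_\lambda=p(\lambda')\Psi_\lambda$ on $\mathbb T^n_{\rm reg}$.

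**(c)** Let $x^\lambda\phi^g_\lambda(x)$ be the Harish-Chandra series recalled in §3, and put $\Phi_\lambda(x)=[x]^\lambda\phi^g_\lambda(x)\phi^{g'}_{\lambda'}(\bar x)$. For generic $\lambda$ and $x\in\Omega$,
$$\Psi_\lambda(x)=\sum_{w\in S_n}c(w\lambda)\,\Phi_{w\lambda}(x). \tag{5}$$
Hence $\Psi_\lambda$ is symmetric in $\lambda$, and on $\Omega$ it extends meromorphically to all $\lambda$.

**(d)** As meromorphic functions of $\lambda$, for $x\in\Omega$ and $1\le r\le n$,
$$M_r\Psi_\lambda(x)=e_r(x)\Psi_\lambda(x),\qquad M'_r\Psi_\lambda(x)=e_r(\bar x)\Psi_\lambda(x).$$

**(e)** In the same sense,
$$\Psi^g_\lambda=\prod_{i<j}[-1]^{\lambda_{ij}}\frac{\mathbf\Gamma(g+\lambda_{ij})\mathbf\Gamma(g-\lambda_{ij})}{\mathbf\Gamma(g)^2}\ \Psi^{1-g}_\lambda .$$

**(f)** If $0<\operatorname{re}(u+\lambda_j)<\gamma$ for all $j$, then $Q_u\Psi_\lambda=q_u(\lambda)\Psi_\lambda$, and the integral converges absolutely.

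For $f\in C_c^\infty(\Omega)$ define $\mathcal Ff(\lambda)=\langle f,\Psi_\lambda\rangle$.

**Theorem 2.**

**(a)** For every $g$ with $0<\gamma<1$, every $f\in C_c^\infty(\Omega)$ and every $x\in\Omega$,
$$f(x)=\frac1{n!}\int_{\Lambda^n}\mathcal Ff(\lambda)\,\Psi_{-\lambda}(x)\,\mu(\lambda)\,d\lambda . \tag{6}$$
The integral converges absolutely.

**(b)** Suppose that one of the following holds:

- (I) $g=g'\in(0,1)$;
- (II) $g\in\frac12+\Lambda$.

Then $\mathcal F$ extends to a unitary operator from $L^2(\Omega,d^\times x)$ onto $L^2(\Lambda^n,d\mathfrak m)^{S_n}$, where
$$d\mathfrak m=\frac{d\lambda}{n!\,|c(\lambda)|^2}=\frac1{n!}\prod_{i<j}\Big|\lambda_{ij}\frac{\mathbf\Gamma(b+\lambda_{ij})}{\mathbf\Gamma(b)}\Big|^2d\lambda .$$
In case (II) the product equals $\prod_{i<j}|\lambda_{ij}|^2$.

**(c)** For every $g$ with $0<\gamma<1$, the operators $Q_u$ with $0<\operatorname{re}u<\gamma$ are bounded on $L^2(\Omega)$ and commute.

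By Theorem 1, $\mathcal F$ carries $D_p,D'_p$ to multiplication by $p(-\lambda),p(-\lambda')$. It carries multiplication by $e_r(x),e_r(\bar x)$ to $M_r,M'_r$. So in cases (I) and (II) it gives the spectral resolution of both models. The operators $D_p,D'_p$ have strongly commuting normal extensions with simple, absolutely continuous joint spectrum. The closures of $M_r,M'_r$ on $\mathcal FC_c^\infty(\Omega)$ are strongly commuting normal operators, and the closure of $M'_r$ is $M_r^*$.

**Theorem 3.** Let $t\in\mathbb T$ and $\pi_t(x)=\prod_i[1-t/x_i]^{-g}$. For $x\in\Omega_n$ put
$$G(x)=\begin{cases}\pi_t(x)\Psi_\lambda(x)&\text{if $\lambda$ has $n$ components,}\\ \pi_t(x)\Psi_\lambda(x,t)&\text{if $\lambda$ has $n+1$ components.}\end{cases}$$
If $\nu$ has $n$ components and $0<\operatorname{re}(\nu_j-\lambda_i)<\gamma$ for all $i,j$, then
$$\langle G,\Psi_{-\nu}\rangle=[t]^{\sum\lambda_i-\sum\nu_j}\prod_{i,j}\beta(\nu_j-\lambda_i), \tag{7}$$
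and the integral converges absolutely. For real $a$ with $0<a-\sigma_i<\gamma$ for all $i$, we have, as distributions on $\Omega_n$,
$$G(x)=\frac1{n!}\int_{(a+\Lambda)^n}[t]^{\sum\lambda_i-\sum\nu_j}\prod_{i,j}\beta(\nu_j-\lambda_i)\ \Psi_\nu(x)\,\mu(\nu)\,d\nu . \tag{8}$$

When $\lambda$ has $n+1$ components, (8) is the Mellin–Barnes recursion. When it has $n$ components, (8) is the eigenvalue equation for the $n$-particle version of the Baxter operator of [1, §7].

**Comparison with [1].** For $n=2$, the variables $(\gamma_j,z_j,\rho)$ of [1] are our $(\frac1{2\pi}\log x_j,\lambda_j,g)$. The substitution $y=-e^{2\pi\tau}$ in (4) shows that their wave function is
$$[-1]^{\lambda_{12}}\,\mathbf\Gamma(g)\,[2\sinh\pi(\gamma_1-\gamma_2)]^{-g}\,\Psi_\lambda(x).$$
Cases (I) and (II) give their two scalar products. Case (II) is all of their second regime, and case (I) is the part $0<b<1$ of their first.

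We do not treat $\gamma\notin(0,1)$. Some restriction is necessary in Theorem 2: for $n=2$ a bound state appears as soon as real $g$ leaves $[0,1]$, by [3].

## 3. Standard facts

**The gamma function.** The functional equations of $\Gamma$ give
$$\mathbf\Gamma(a|a')=[-1]^a\mathbf\Gamma(a'|a),\qquad \mathbf\Gamma(a+\omega)=a\mathbf\Gamma(a),\qquad \frac1{\mathbf\Gamma(a)\mathbf\Gamma(-a)}=-[-1]^aaa'. \tag{9}$$
By the first identity we may assume $a-a'\ge0$ when estimating $\mathbf\Gamma$. It follows that $\mathbf\Gamma$ has no poles for $\operatorname{re}a>0$ and no zeros for $\operatorname{re}a<1$. By Stirling's formula it is polynomially bounded when $\operatorname{re}a$ stays in a compact subset of $(0,\infty)$.

For $a\in\Lambda$ we have $|\mathbf\Gamma(a)|=1/|a|$ and $|\mathbf\Gamma(\frac12+a)|=1$. This gives the explicit forms of $d\mathfrak m$ in Theorem 2. By (9), $\mu$ is continuous and polynomially bounded on $\Lambda^n$, locally uniformly in $g$. Also
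$$\beta(a+\omega)=\frac a{a+b}\,\beta(a). \tag{10}$$

**The operators.** The following properties can be read off from (2).

- $D_p$ is unchanged under $g\mapsto1-g$.
- $D_p^{\mathsf T}=D_{p(-\,\cdot)}$, and the inversion $x\mapsto x^{-1}$ has the same effect on $D_p$.
- $X^{-u}D_pX^u=D_{p(\cdot+u)}$.
- $D_p-p(\theta)$ has order less than $\deg p$, and its coefficients tend to $0$ as $x\to\infty$.

In the rest of this section $g$ and the $\lambda_i$ are complex numbers.

**Harish-Chandra series** [10, Part I, Ch. 4]. For generic $\lambda$ there is a unique power series $\phi^g_\lambda$ in the ratios $x_{i+1}/x_i$, with constant term $1$, such that $x^\lambda\phi^g_\lambda$ solves the system $D_pF=p(\lambda)F$. It converges on the open unit polydisc and is jointly holomorphic in these ratios, $g$ and generic $\lambda$. It is meromorphic in all $\lambda$, and its coefficients are rational in $(g,\lambda)$. For generic $\lambda$, the $n!$ functions $x^{w\lambda}\phi^g_{w\lambda}$ form a basis of holomorphic solutions near each point of $\Omega$.

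**Jack polynomials** [11, Ch. VI, §§4, 6, 10]. Let $g>0$, and let $P_\kappa$ be the monic Jack polynomials with parameter $1/g$. Put $\delta(x)=X^{-(n-1)/2}\prod_{i<j}(x_i-x_j)$ and $\rho_i=\frac{n+1}2-i$. Then $\delta^gP_\kappa$ solves the system with $\lambda=\kappa+g\rho$. For $\max|y_j|<\min|x_i|$ we have the Cauchy identity
$$\prod_{i,j}(1-y_j/x_i)^{-g}=\sum_\kappa C_\kappa P_\kappa(x^{-1})P_\kappa(y), \tag{11}$$
with constants $C_\kappa$. The Pieri rule gives
$$e_r(x)\,x^\lambda\phi_\lambda=\sum_{|I|=r}\psi_I(\lambda)\,x^{\lambda+1_I}\phi_{\lambda+1_I},\qquad \psi_I(\lambda)=\prod_{\substack{i<j\\ i\notin I,\ j\in I}}\frac{(\lambda_{ij}-g)(\lambda_{ij}-1+g)}{\lambda_{ij}(\lambda_{ij}-1)}, \tag{12}$$
where $1_I$ is the indicator vector of $I$.

More precisely, (12) is the Pieri rule when $g>0$ is irrational and $\lambda=\kappa+g\rho$ with $\kappa_1>\dots>\kappa_n\ge0$. These points $(g,\lambda)$ are Zariski dense, and the coefficients on both sides are rational. So (12) holds for all $g$ and all generic $\lambda$.

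## 4. Convergence and asymptotics

We treat two integrals together.

- $E_\lambda=\Psi_\lambda$, with $|\sigma_i-\sigma_j|<\gamma$. Here put $q=1$.
- $E_\lambda=Q_u\Psi_\lambda$, with $0<\operatorname{re}(u+\lambda_j)<\gamma$. Here put $q=q_u(\lambda)$.

Call such parameters *admissible*. Replacing every exponent $a$ by $\operatorname{re}a$ replaces the integrand by its modulus.

We use dominated convergence in the following form: if $F_k\to F$ almost everywhere, $|F_k|\le G_k$, and $G_k$ converges in $L^1$, then $\int F_k\to\int F$.

**Lemma 4.** Suppose the parameters are admissible and the $\sigma_j$ are distinct. Let $\nu$ be the rearrangement of $\lambda$ with $\operatorname{re}\nu_1>\dots>\operatorname{re}\nu_n$. Then $E_\lambda$ converges absolutely as a multiple integral and is continuous on $\mathbb T^n$. Moreover
$$|E_\lambda(x)|\le C\sum_w[x]^{w\sigma},\qquad \lim_{x\to\infty}[x]^{-\nu}E_\lambda(x)=q\,c(\nu),$$
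where $C$ depends only on $n$, $\gamma$, $\sigma$ and $\operatorname{re}u$.

*Proof.* We first treat $\Psi_\lambda$, by induction on $n$. The case $n=1$ is trivial.

Let $\lambda_n=\nu_k$. Label the integration variables in (4), in their given order, by $j\in\{1,\dots,n\}\setminus\{k\}$. Put $\tau_j=\nu_j-\nu_k$. Then $\operatorname{re}\tau_j\in(0,\gamma)$ for $j<k$, and $\operatorname{re}\tau_j\in(-\gamma,0)$ for $j>k$.

The last column of the matrix defining $K(x;y,0)$ consists of ones. Subtract it from the columns labelled $j>k$, change the signs of those columns, and move it to position $k$. The two sign changes cancel, so
$$K(x;y,0)=\det[L_j(x_i)],\qquad L_j(z)=\begin{cases}(1-y_j/z)^{-1},&j<k,\\ 1,&j=k,\\ (1-z/y_j)^{-1},&j>k.\end{cases}$$
By induction and the rearrangement inequality, $|\Psi_{\lambda^-}(y)|\le C\prod_{j\ne k}|y_j|^{2\operatorname{re}\nu_j}$ on $\Omega_{n-1}$. Expanding the determinant, we bound the modulus of the integrand by $C\sum_{w\in S_n}G_w$, where
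$$G_w(x,y)=|X|^{2\operatorname{re}\nu_k}\prod_{j\ne k}|L_j(x_{w(j)})|^{2\gamma}\,|y_j|^{2\operatorname{re}\tau_j}.$$
The variables now separate, and (1) gives
$$\int_{\mathbb T^{n-1}}G_w\,d^\times y=C'\prod_{j=1}^n|x_{w(j)}|^{2\operatorname{re}\nu_j},\qquad C'<\infty. \tag{13}$$
This proves the bound. Applied to real exponents, it also proves absolute convergence. Each $G_w(x,\cdot)$ is a multiple of a translate of a fixed $L^1$ function, so it depends continuously on $x$ in $L^1$. Hence $\Psi_\lambda$ is continuous.

For the limit, substitute $y_j=x_jv_j$ for $j<k$ and $y_j=x_j/v_j$ for $j>k$. Fix $v$ and let $x\to\infty$. Then $y$ eventually lies in $\Omega_{n-1}$, and $y\to\infty$.

For $j\neq k$ the diagonal entry of the matrix is $L_j(x_j)=(1-v_j)^{-1}$. In the columns $j<k$ the entries below the diagonal tend to $0$. In the columns $j>k$ the entries above the diagonal tend to $0$. Hence the determinant tends to $\prod_{j\ne k}(1-v_j)^{-1}$. By induction, the integrand divided by $[x]^\nu$ tends to
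$$c\big((\nu_j)_{j\ne k}\big)\prod_{j<k}[v_j]^{\tau_j}[1-v_j]^{-g}\prod_{j>k}[v_j]^{-\tau_j}[1-v_j]^{-g}.$$
The integral of this function is $c(\nu)$. After division by $|[x]^\nu|$, the majorant $G_{\rm id}$ is a fixed integrable function of $v$, and the other $G_w$ tend to $0$ in $L^1$ by (13). So we may pass to the limit.

For $Q_u\Psi_\lambda$ the same argument applies with no distinguished column. Take $\tau_j=u+\nu_j$, $L_j(z)=(1-y_j/z)^{-1}$ and $y_j=x_jv_j$ for all $j$. Replace $|X|^{2\operatorname{re}\nu_k}$ by $|X|^{-2\operatorname{re}u}$. The limit is $c(\nu)\prod_j\beta(u+\nu_j)$. ∎

**Coinciding $\sigma_j$.** The modulus of the full integrand is the exponential of a linear function of $(\gamma,\sigma,\operatorname{re}u)$, so it is convex in these parameters. Every admissible point lies in the interior of an arbitrarily small simplex whose vertices are admissible and have distinct $\sigma_j$. On this simplex, the sum of the integrands at the vertices is an integrable majorant.

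Hence $E_\lambda(x)$ converges absolutely and is holomorphic for all admissible parameters. It is bounded when $x$ and the admissible real parts range over compact sets. Cauchy's estimates in $\lambda$ show that it is a locally uniform limit of the functions in Lemma 4, so it is continuous in $x$. Taking a small simplex around $\sigma=0$ gives, for every $\varepsilon>0$,
$$|\Psi_\lambda(x)|\le C_\varepsilon\prod_i\big(|x_i|+|x_i|^{-1}\big)^\varepsilon\qquad(\lambda\in\Lambda^n). \tag{14}$$

## 5. The differential equations

The next lemma is a known kernel identity (compare [5]). We include a proof in our normalization.

**Lemma 5.** For complex numbers $g,u$, any local branches of $\mathcal K=K(x;y,0)^g(X/Y)^u$ and $\mathcal Q=K(x;y)^g(Y/X)^u$ satisfy
$$D^x_p\,\mathcal K=\big(D^y_{p(\cdot,u)}\big)^{\mathsf T}\mathcal K,\qquad D^x_p\,\mathcal Q=(D_p^y)^{\mathsf T}\mathcal Q .$$

*Proof.* After division by the kernels, these identities are rational in $x,y$ and polynomial in $g,u$. So we may assume $g>0$ and $\max|y_j|<\min|x_i|$. By (3),
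$$K(x;y,0)=\frac{\delta(x^{-1})\delta(y)\,X^{-(n-1)/2}\,Y^{n/2}}{\prod_{i,j}(1-y_j/x_i)},\qquad K(x;y)=\frac{\delta(x^{-1})\delta(y)\,(Y/X)^{(n-1)/2}}{\prod_{i,j}(1-y_j/x_i)}.$$
Expand by (11). In $\mathcal K$ only partitions with $\kappa_n=0$ occur. The term $\kappa$ is a joint eigenfunction in $x$ with spectral parameter $\xi_i=u-\kappa_i-g(n-i)$, so $\xi_n=u$. In $y$ its spectral parameter is $-(\xi_1,\dots,\xi_{n-1})$.

In $\mathcal Q$, the term $\kappa$ has parameter $\xi_i=-u-\kappa_i-g(n-i)$ in $x$ and $-\xi$ in $y$. Both identities therefore hold term by term. ∎

Derivatives of our integrands need not be integrable, so integration by parts requires justification. We use the continuation of complex powers by resolution of singularities, as in Atiyah [12]. The point is that holomorphic derivatives do not change the antiholomorphic exponents.

**Lemma 6.** Let $P(x,y)$ be a nonzero polynomial divisible by $y_1\cdots y_d$, and let $Z=\{P\ne0\}\subset\mathbb T^n_{\rm reg}\times\mathbb T^d$. Let $U=\prod_k[f_k]^{a_k}$, where the $f_k$ are invertible regular functions on $Z$. Let $D$ be a holomorphic differential operator with regular coefficients on $\mathbb T^n_{\rm reg}$. Assume:

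1. The numbers $1,a'_1,a'_2,\dots$ are linearly independent over $\mathbb Q$.
2. $U$ is integrable over $B\times\mathbb T^d$ for each compact $B\subset\mathbb T^n_{\rm reg}$.
3. $DU=\sum_j\theta_{y_j}(h_jU)$ on $Z$, with $h_j$ regular on $Z$.

Then $D\int U\,d^\times y=0$ as a distribution on $\mathbb T^n_{\rm reg}$.

*Proof.* On $\mathcal X=\mathbb T^n_{\rm reg}\times(\mathbb P^1)^d$ put
$$\eta=|P|^2\prod_j(1+|y_j|^2)^{-1-\deg P}.$$
Locally, $\eta$ is a positive smooth function times the squared modulus of a holomorphic function. It vanishes exactly on $\mathcal X\setminus Z$.

Let $\varphi(x)$ be a test function. Multiply the identity in assumption 3 by $\varphi\eta^s$ and integrate. For large $\Re s$ all terms vanish to high order along $\mathcal X\setminus Z$, so we may integrate by parts. Each term in which $\eta^s$ is differentiated acquires a factor $s$. Therefore
$$I(s):=\int\eta^s\,U\,D^{\mathsf T}\varphi\ d^\times x\,d^\times y$$
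is a finite sum of terms $s^mJ(s)$ with $m\ge1$, where
$$J(s)=\int\chi\,h\,\eta^s\,U\ d^\times x\,d^\times y,\qquad \chi\in C_c^\infty(\mathcal X),\quad h\text{ regular on }Z .$$
By assumption 2, $I(s)$ is holomorphic for $\Re s>0$ and continuous for $\Re s\ge0$. It suffices to show that each $J$ continues meromorphically with no pole at $s=0$, since then $I(0)=0$.

By Hironaka's theorem there is a smooth proper modification of $\mathcal X$, an isomorphism over $Z$, in which the complement of $Z$ has normal crossings. Take a chart in which this complement is $z_1\cdots z_r=0$. There the measure $U\,d^\times x\,d^\times y$ is a nonvanishing smooth density times
$$\prod_{i\le r}[z_i]^{\alpha_i},\qquad \alpha_i=j_i+\sum_kn_{ik}a_k,\qquad j_i,n_{ik}\in\mathbb Z .$$
If $\alpha'_i$ is an integer, assumption 1 forces all $n_{ik}=0$. Then $\alpha_i=\alpha'_i=j_i$, and assumption 2 forces $j_i\ge0$. So no $\alpha'_i$ is a negative integer.

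By a partition of unity, $J(s)$ is a finite sum of Lebesgue integrals
$$\int\chi_s(z)\prod_{i\le r}z_i^{\alpha_i-l_i+m_is}\ \bar z_i^{\,\alpha'_i+m_is}.$$
Here $\chi_s$ is a test function depending holomorphically on $s\in\mathbb C$, the $m_i$ are positive integers, and the integers $l_i$ come from the poles of $h$.

Integrate by parts repeatedly in the variables $\bar z_i$. This continues the integral to any right half-plane, with denominators $\alpha'_i+m_is+k$ for integers $k\ge1$. None of them vanishes at $s=0$. ∎

Now let $U$ be the full integrand of $E_\lambda$. It is symmetric in each group of integration variables. So, up to a constant factor, we may integrate over a full torus. It has the form in Lemma 6, with exponents $g,\lambda_1,\dots,\lambda_n$ and possibly $u$. For $P$ take the product of all integration variables and all differences of two variables. Assumption 2 was proved in §4.

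To check assumption 3 for $D=D_p-p(\lambda)$, apply Lemma 5 to the outermost kernel. Then use Lagrange's identity: $(L^{\mathsf T}F)G-F(LG)$ is a sum of $\theta$-derivatives of bilinear differential expressions in $F$ and $G$. This moves the operator to the next kernel, modulo terms $\theta_{y_j}(h_jU)$. Repeating down to the last level leaves $p(\lambda)U$.

Assumption 1 holds on a dense set of parameters. By continuity in the parameters, we obtain for all admissible parameters
$$D_pE_\lambda=p(\lambda)E_\lambda,\qquad D'_pE_\lambda=p(\lambda')E_\lambda \tag{15}$$
as distributions on $\mathbb T^n_{\rm reg}$. The second family follows from the first by conjugating all variables and exchanging the two components of every exponent.

## 6. Proof of Theorem 1

By (15), $E_\lambda$ is an eigenfunction of $\sum_{r=1}^n(D_{e_r}D'_{e_r})^{n!/r}$. The principal symbol of this operator is $\pm\sum_r|e_r(\zeta)|^{2n!/r}$, so it is elliptic. Its coefficients are analytic, so $E_\lambda$ is real analytic on $\mathbb T^n_{\rm reg}$. Together with §4, this proves (a) and (b).

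**Parts (c) and (f).** Let $\lambda$ be generic. Locally on $\Omega$, write $E_\lambda(x)=F(x,\bar x)$ with $F$ holomorphic. Then $F$ solves one system in each group of variables. So on the universal cover of $\Omega$,
$$E_\lambda(x)=\sum_{v,w\in S_n}C_{v,w}\ x^{v\lambda}\phi^g_{v\lambda}(x)\ \bar x^{w\lambda'}\phi^{g'}_{w\lambda'}(\bar x),$$
and the functions in this sum are linearly independent.

Rotating $x_j$ once around $0$ is a loop in $\Omega$. It multiplies the $(v,w)$ term by $\exp2\pi i\big((v\lambda)_j-(w\lambda')_j\big)$. If $v\ne w$, this factor differs from $1$ for some $j$, because $\lambda$ is generic. Since $E_\lambda$ is single-valued,
$$E_\lambda=\sum_wC_w(\lambda)\,\Phi_{w\lambda}.$$
Evaluating at $n!$ suitable points and using Cramer's rule shows that the $C_w$ are holomorphic in generic admissible $\lambda$.

Fix $g$, $u$ and $\lambda-\lambda'\in\mathbb Z^n$. The admissible $\lambda$ form a convex open set, and its generic part is connected. For each $w$, it contains a nonempty open subset on which $\operatorname{re}(w\lambda)$ is strictly decreasing. On that subset, $[x]^{-w\lambda}\Phi_{v\lambda}(x)$ tends to $1$ if $v=w$ and to $0$ otherwise, as $x\to\infty$. Lemma 4 then gives $C_w=q\,c(w\lambda)$ there. By analytic continuation this holds for all generic admissible $\lambda$.

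For $E_\lambda=\Psi_\lambda$ this is (c). For $E_\lambda=Q_u\Psi_\lambda$ it gives (f) on $\Omega$ for generic $\lambda$. The behaviour under $S_n$ and continuity give (f) in general.

**Part (d).** We claim that $c(\lambda)\psi_I(\lambda)=A_I(\lambda)\,c(\lambda+\omega_I)$. Compare the factors belonging to a pair $i<j$, with $a=\lambda_{ij}$. They agree trivially if both indices or neither lie in $I$. The two remaining cases are
$$\beta(a)=\frac{a+b}{a}\,\beta(a+\omega),\qquad \frac{(a-g)(a-1+g)}{a(a-1)}\,\beta(a)=\frac{a-b}{a}\,\beta(a-\omega),$$
and both follow from (10).

Multiply (5) by $e_r(x)$ and apply (12). Since $A_{wI}(w\lambda)=A_I(\lambda)$, we get
$$e_r(x)\Psi_\lambda=\sum_{w,I}A_I(w\lambda)\,c(w\lambda+\omega_I)\,\Phi_{w\lambda+\omega_I}=\sum_IA_I(\lambda)\,\Psi_{\lambda+\omega_I}.$$
The equation for $M'_r$ follows by conjugating the variables and exchanging components.

**Part (e).** The function $\Phi_\lambda$ is unchanged under $g\mapsto1-g$. By the two expressions in (1), the ratio $c_g(\lambda)/c_{1-g}(\lambda)$ is the product in (e). This product is symmetric in $\lambda$, so (5) gives (e). ∎

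We record one consequence. From (3), $K(y;x)=(-1)^n(Y/X)K(x;y)$, so $Q_u^{\mathsf T}=(-1)^{n\ell}Q_{g-u}$. From (1), $\beta(g-a)=(-1)^\ell\beta(a)$. Hence
$$Q_u^{\mathsf T}\Psi_{-\lambda}=q_u(\lambda)\Psi_{-\lambda}\qquad\text{if }0<\operatorname{re}(u+\lambda_j)<\gamma\text{ for all }j. \tag{16}$$

## 7. Proof of Theorem 2

We adapt the classical proof of Fourier inversion in which an operator commuting with multiplications and derivatives is shown to be scalar [13, §7.1]. Bispectrality was used to prove unitarity in rank one in [3].

For $f\in C_c^\infty(\Omega)$ we have $p(\lambda)\mathcal Ff=\mathcal F(D_p^{\mathsf T}f)$. The right side is bounded when $(\gamma,\sigma)$ stays in a compact admissible set and $g$ stays bounded. Also $\max_j|\lambda_j|\le1+\sum_{r\ge1}|e_r(\lambda)|$. So $\mathcal Ff$ decays faster than any power of $|\lambda|$, uniformly for such parameters.

Let $\mathcal Tf(x)$ denote the right side of (6). It converges absolutely, is continuous in $x$, and is holomorphic in $g$. For fixed $x$, the map $f\mapsto\mathcal Tf(x)$ is a distribution.

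### Step 1. For $\gamma>\frac12$, $\mathcal T$ commutes with multiplication by $e_1(x)$ and $e_1(\bar x)$

Put $W_i=A_{\{i\}}\mu$ and $\omega_i=\omega_{\{i\}}$. By Theorem 1(d),
$$\mathcal T(e_1f)(x)=\frac1{n!}\sum_i\int_{\Lambda^n}W_i(\lambda)\,\mathcal Ff(\lambda+\omega_i)\,\Psi_{-\lambda}(x)\,d\lambda .$$
By (9) and (10), the part of $W_i$ that depends on $\lambda_i$ is $\prod_{j\ne i}W(\lambda_{ij})$, where
$$W(a)=\frac1{\beta(a+\omega)\beta(-a)}=-[-1]^a\,a'\,\frac{\mathbf\Gamma(b+a+\omega)\,\mathbf\Gamma(b-a)}{\mathbf\Gamma(b)^2}.$$
The first expression gives $W(a-\omega)=W(-a)$, and hence $W_i(\lambda-\omega_i)=W_i(-\lambda)$. The second shows that $W$ is holomorphic and polynomially bounded for $-\frac12\le\operatorname{re}a\le0$.

Let $-\frac12\le\sigma_i\le0$, with the other $\sigma_j$ equal to $0$. Since $\gamma>\frac12$, both $\lambda+\omega_i$ and $-\lambda$ are admissible. So the $i$-th integrand is holomorphic and rapidly decreasing in this strip. By Cauchy's theorem we may move $\lambda_i$ from $\Lambda$ to $\Lambda-\frac12=\Lambda-\omega$. This gives
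$$\mathcal T(e_1f)(x)=\frac1{n!}\sum_i\int_{\Lambda^n}W_i(-\lambda)\,\mathcal Ff(\lambda)\,\Psi_{-\lambda+\omega_i}(x)\,d\lambda=e_1(x)\,\mathcal Tf(x).$$
The last equality uses Theorem 1(d) and $\mu(-\lambda)=\mu(\lambda)$. The argument for $e_1(\bar x)$ is symmetric.

### Step 2. $\mathcal T$ is a scalar

First let $\gamma>\frac12$. The differential operators commuting with $\mathcal T:C_c^\infty(\Omega)\to\mathcal D'(\Omega)$ form an algebra. By Theorem 1(b) it contains $H$ and its antiholomorphic counterpart $H'$. With $p_k=\sum_ix_i^k$ we have
$$[H,p_1]=2\sum_ix_i\theta_i+p_1,\qquad \Big[\sum_ix_i\theta_i,\ p_k\Big]=k\,p_{k+1}.$$
By Step 1 the algebra therefore contains all $p_k$, and likewise all $\bar p_k$.

The map $(p_1,\dots,p_n)$ is injective on $\Omega$ and has nonzero Jacobian there. For $x_0\in\Omega$, the distribution $f\mapsto\mathcal Tf(x_0)$ is annihilated by the functions $p_k-p_k(x_0)$ and their conjugates. It is therefore a multiple of the delta function at $x_0$.

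Thus $\mathcal T$ is multiplication by a continuous function $N(x)$. Commutation with $H$ and $H'$ gives $\theta_iN=\bar\theta_iN=0$ for all $i$. Since $\Omega$ is connected, $N$ is a constant $N(g)$.

Choose $f_0$ and $x_0$ with $f_0(x_0)=1$. Both sides of the identity $\mathcal Tf(x)=\mathcal Tf_0(x_0)\,f(x)$ are holomorphic in $g$. So for each fixed $\ell$, we have $\mathcal T=N(g)\,\mathrm{Id}$ on the whole strip $0<\gamma<1$, with $N$ holomorphic.

### Step 3. The scalar is $1$

Assume (I) or (II), and let $\lambda\in\Lambda^n$. Complex conjugation of (1) and (4) replaces $\lambda$ by $-\lambda$. It fixes $g$ in case (I) and replaces $g$ by $1-g$ in case (II). By the proof of Theorem 1(e), $\Psi_\lambda/c(\lambda)$ is invariant under $g\mapsto1-g$. So in both cases, for generic $\lambda$,
$$\mu(\lambda)\Psi_{-\lambda}=|c(\lambda)|^{-2}\,\overline{\Psi_\lambda}. \tag{17}$$
Pairing $\mathcal Tf=Nf$ with $\bar f$ gives
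$$\int|\mathcal Ff|^2d\mathfrak m=N\|f\|^2. \tag{18}$$
The function $|c|^{-2}$ is symmetric: it equals $\mu$ in case (I) and $\prod_{i<j}|\lambda_{ij}|^2$ in case (II).

We compute $N$ by moving a wave packet to infinity. Fix $\lambda^0\in\Lambda^n$ whose components have distinct imaginary parts, and put
$$S(\lambda)=\sum_r|e_r(\lambda)-e_r(\lambda^0)|^2 .$$
For small $\varepsilon_0>0$, every point of the compact symmetric set $B=\{S\le\varepsilon_0\}\subset\Lambda^n$ is generic.

Let $\tilde f(\lambda)=\int_{\mathbb T^n}f(x)[x]^\lambda d^\times x$ be the ordinary Fourier transform. Given $\varepsilon>0$, choose $f\in C_c^\infty(\mathbb T^n)$ with
$$\|f\|=1,\qquad \int S|\tilde f|^2d\lambda<\varepsilon\varepsilon_0 .$$
One can take $[x]^{-\lambda^0}$ times a sufficiently dilated, normalized bump function of $(\log|x_i|)_i$. Then $1-\varepsilon\le\int_B|\tilde f|^2d\lambda\le1$.

Put $a_R=(e^{-R},e^{-2R},\dots,e^{-nR})$ and $f_R(x)=f(x/a_R)$. For large $R$ the function $f_R$ is supported in $\Omega$. By (18) and the asymptotics of the coefficients of $D_p$,
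$$\int S|\mathcal Ff_R|^2d\mathfrak m=N\sum_r\big\|\big(D_{e_r}^{\mathsf T}-e_r(\lambda^0)\big)f_R\big\|^2\ \longrightarrow\ N\int S|\tilde f|^2d\lambda .$$
Hence
$$\limsup_{R\to\infty}\int_{\Lambda^n\setminus B}|\mathcal Ff_R|^2d\mathfrak m\le N\varepsilon .$$
On $B$, the expansion (5) gives, uniformly in $\lambda$,
$$\mathcal Ff_R(\lambda)=\sum_wc(w\lambda)\,[a_R]^{w\lambda}\,\tilde f(w\lambda)+o(1).$$
In the integral of the squared modulus, the cross terms tend to $0$ by the Riemann–Lebesgue lemma. Therefore $\int_B|\mathcal Ff_R|^2d\mathfrak m\to\int_B|\tilde f|^2d\lambda$.

By (18) the total integral is $N$. So $1-\varepsilon\le N\le1+N\varepsilon$ for every $\varepsilon>0$, and $N=1$.

For each $\ell$, case (II) is the line $\gamma=\frac12$ in the strip $0<\gamma<1$. Since $N$ is holomorphic, $N=1$ on the whole strip. This proves (a). In cases (I) and (II), (18) now shows that $\mathcal F$ extends to an isometry.

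### Step 4. The Baxter operators

Let $0<\operatorname{re}u<\gamma$. Expanding the determinant bounds the modulus of the kernel of $Q_u$ by
$$C\sum_w\prod_jk(y_j/x_{w(j)}),\qquad k(v)=|v|^{2\operatorname{re}u}\,|1-v|^{-2\gamma}. \tag{19}$$
The function $k(v)(|v|+|v|^{-1})^\varepsilon$ is integrable for small $\varepsilon\geq0$. By Young's inequality, $Q_u$ is bounded on $L^2$.

By (14) and (19), we may apply $Q_u$ and $Q_v$ under the integral in (6). In either order they multiply the integrand by $q_u(-\lambda)q_v(-\lambda)$. So they commute on a dense subspace, which proves (c).

### Step 5. Surjectivity

Assume (I) or (II). Suppose $h\in L^2(\Omega)$ is also integrable against the weight in (14) for some $\varepsilon>0$. Approximating $h$ by test functions in both norms shows that $\mathcal Fh(\lambda)=\langle h,\Psi_\lambda\rangle$ almost everywhere.

Let $f\in C_c^\infty(\Omega)$ and $0<\operatorname{re}u<\gamma$. Let $\overline{Q}_u$ be the operator with the conjugate kernel. By (19), the previous remark applies to $h=Q_u^{\mathsf T}f$ and $h=\overline{Q}_uf$. By (17), $\overline{\Psi_\lambda}$ is a multiple of $\Psi_{-\lambda}$ for generic $\lambda\in\Lambda^n$. So Theorem 1(f) and (16) give
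$$\mathcal F(Q_u^{\mathsf T}f)=q_u\,\mathcal Ff,\qquad \mathcal F(\overline{Q}_uf)=\overline{q_u}\,\mathcal Ff .$$
The closed range of $\mathcal F$ is thus invariant under multiplication by the bounded functions $q_u$ and $\overline{q_u}$. Its orthogonal projection $\Pi$ commutes with these multiplications.

The functions $q_u$ separate the points of $\Lambda^n/S_n$. Indeed, by §3, on $\Lambda$ the function $\beta$ has a simple pole at $0$ and no other zeros or poles. So the order of the pole of the meromorphic function $u\mapsto q_u(\lambda)$ at $u_0\in\Lambda$ is the number of $j$ with $\lambda_j=-u_0$. This meromorphic function is determined by its values on a countable dense set of exponents $u$ with $0<\operatorname{re}u<\gamma$.

A countable separating family of continuous functions generates the Borel sets of $\Lambda^n/S_n$. Hence $\Pi$ commutes with all bounded multiplication operators. It is therefore multiplication by the indicator function of a symmetric set $\Sigma$.

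For almost every $\lambda\notin\Sigma$, we then have $\langle f,\Psi_\lambda\rangle=0$ for all $f$ in a countable dense set of test functions, so $\Psi_\lambda=0$. But (5) shows that $\Psi_\lambda\neq0$ for generic $\lambda\in\Lambda^n$, because $c(\lambda)\ne0$. So $\Sigma$ has full measure, and (b) follows. ∎

## 8. Proof of Theorem 3

The induction follows the Baxter-operator method used for the hyperbolic model in [8]. Write $I_n(\lambda,\nu)$ for the left side of (7) when $\lambda$ has $n$ components, and $J_n(\lambda,\nu)$ when it has $n+1$. Put $J_0=[t]^{\lambda_1}$.

The product formula (3) gives
$$[K(x;y,0)]^g\,\pi_t(x)=[K(x;y,t)]^g\,\pi_t(y)\qquad(x\in\mathbb T^n,\ y\in\mathbb T^{n-1}), \tag{20}$$
$$[K(x,t;y,0)]^g\,\pi_t(x)=[K(x;y)]^g\,\pi_t(y)\qquad(x,y\in\mathbb T^n). \tag{21}$$

In $I_n$, expand $\Psi_{-\nu}$ by (4) and apply (20). The integral over $x$ becomes $[t]^{-\nu_n}\pi_t(y)\,(Q^{\mathsf T}_{\nu_n}\Psi_\lambda)(y,t)$. By (16),
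$$I_n(\lambda,\nu)=[t]^{-\nu_n}\prod_{i=1}^n\beta(\nu_n-\lambda_i)\ J_{n-1}(\lambda,\nu^-).$$

Next let $\lambda$ have $n+1$ components. By (4) and (21),
$$\pi_t(x)\Psi_\lambda(x,t)=[t]^{\lambda_{n+1}}\,Q_{-\lambda_{n+1}}(\pi_t\Psi_{\lambda^-})(x).$$
Pair this with $\Psi_{-\nu}$ and use (16) again:
$$J_n(\lambda,\nu)=[t]^{\lambda_{n+1}}\prod_{j=1}^n\beta(\nu_j-\lambda_{n+1})\ I_n(\lambda^-,\nu).$$

These two recursions give (7). To justify the changes in the order of integration, first run the argument with every exponent replaced by its $\operatorname{re}$. All integrands are then nonnegative, so Tonelli's theorem applies, and the result is finite. This proves absolute convergence, and Fubini's theorem covers the general case.

Finally, for real $a$, adding $a$ to every component of $\nu$ multiplies $\Psi_\nu$ by $|X|^{2a}$ and leaves $\mu(\nu)$ unchanged. Applying (6) to $|X|^{2a}f$ gives
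$$f=\frac1{n!}\int_{(a+\Lambda)^n}\langle f,\Psi_\nu\rangle\,\Psi_{-\nu}\,\mu(\nu)\,d\nu\qquad(f\in C_c^\infty(\Omega)).$$
Pair this with $G$. The real case of (7) bounds $\int_\Omega|G\Psi_{-\nu}|\,d^\times x$ uniformly on the contour, so Fubini's theorem applies. Inserting (7) gives (8) tested against $f$, with an absolutely convergent integral over $\nu$. ∎
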